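\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title[$L^p$-cutoff for the averaging process]{$L^p$-cutoff for the averaging process\\ on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge3$ and $1<p<\infty$, we determine the worst-case $L^p$-mixing time of the averaging process on a random $d$-regular graph up to $O(\log\log n)$, and show that cutoff occurs in a bounded window. For $p\le 2$, the cutoff time is given by a moment exponent of the process on the regular tree, and is the same from every vertex. For larger $p$ this can fail: on cubic graphs, one triangle changes the leading constant. For $p=2$, we locate the cutoff up to $O(1)$ from every vertex, and compute its profile from a typical one. The main tool is an approximate submultiplicativity of $p$-th moments.
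\end{abstract}

\maketitle

\section{Introduction, model, and main results}

A sequence of Markov processes has a \emph{cutoff} if its distance to equilibrium drops during a time interval that is short compared with the mixing time \cite{AD}. For random walks on optimal expanders this is well understood. Lubetzky and Sly \cite{LS} proved total variation cutoff on random regular graphs, and Lubetzky and Peres \cite{LP} found the $L^p$-cutoff time on Ramanujan graphs for every $p$. We address the $L^p$ question for the \emph{averaging process}, a continuous-state dynamics whose mixing has been studied in \cite{AL,CDSZ,QS,CQS23,MSW}, among other works.

Let $G=(V,E)$ be a connected graph on $n$ vertices. Every edge carries an independent Poisson clock of rate one. When it rings, the masses at its two endpoints are both replaced by their mean. We write $\eta_t$ for the mass configuration at time $t$, and $\E_x$ for the expectation over the clocks when $\eta_0=\delta_x$. With $\pi\equiv1/n$, set
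\[
\dd_p(x,t):=\E_x\Big[\Big\|\frac{\eta_t}{\pi}-1\Big\|_{L^p(\pi)}^p\Big],\qquad
t_p(x,\eps):=\inf\{t\ge0:\dd_p(x,t)\le\eps\},
\]
and $t_p(\eps):=\max_xt_p(x,\eps)$. The function $\dd_p(x,\cdot)$ is non-increasing. By convexity, $t_p(\eps)$ is the mixing time from the worst initial mass configuration.

On random $d$-regular graphs, cutoff has been established for two values of $p$. Caputo, Quattropani and Sau \cite{CQS26} treated $p=2$. They showed that, from a typical vertex, the mixing time is $\lambda^{-1}\log n+O(\log\log n)$, where the explicit rate $\lambda$ has a phase transition at $d=10$. They also obtained pre-cutoff for $1\le p<2$, proposed the extension to general $p$, and predicted a bounded window for $d>10$. Yao and Zhang \cite{YZ} then settled $p=1$, proving cutoff at an entropic time, with a Gaussian profile, from every vertex. Here we treat all $p\in(1,\infty)$ from the worst vertex, and we sharpen the case $p=2$ to constant precision.

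\subsection{Main results}
Fix $d\ge3$ and put $q:=d-1$. Let $G$ be a uniformly random simple $d$-regular graph on $n$ vertices, with law $\Prob$. We write w.h.p.\ for ``with $\Prob$-probability tending to one'', and $X_n=O_\Prob(a_n)$ if $X_n/a_n$ is tight.

Let $\T$ be the $d$-regular tree, with a marked vertex $o$. For $k\ge3$, let $\U_k$ be the connected $d$-regular graph with exactly one cycle, of length $k$, and with a marked vertex $o$ on that cycle. Define
\begin{equation}\label{eq:exponents}
\Lambda(p):=-\lim_{t\to\infty}\frac1t\log\E^{\T}_o\Big[\sum_y\eta_t(y)^p\Big],\qquad
\Theta_k(p):=-\lim_{t\to\infty}\frac1t\log\E^{\U_k}_o\big[\eta_t(o)^p\big].
\end{equation}
We will see that these limits exist and are positive for $p>1$. The first measures how fast mass disperses on the tree, and the second how fast it leaves a cycle. Finally, let
\[
\Lambda_G(p):=\min\big\{\Lambda(p),\ \Theta_k(p):\ G\text{ has a cycle of length }k\big\}.
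\]

\begin{theorem}[$L^p$-cutoff]\label{th:Lp}
Let $d\ge3$, $1<p<\infty$ and $\eps>0$. Then
\begin{equation}\label{eq:main}
t_p(\eps)=\frac{p-1}{\Lambda_G(p)}\log n+O_\Prob(\log\log n).
\end{equation}
Moreover, there is $C=C(d,p)$ such that w.h.p., for all $x\in V$ and $\eps'>\eps$,
\begin{gather}
t_p(x,\eps)\ge\frac{p-1}{\Lambda(p)}\log n-C\log\log n,\label{eq:main-lb}\\
t_p(x,\eps)-t_p(x,\eps')\le C\big(1+\log(\eps'/\eps)\big).\label{eq:window}
\end{gather}
\end{theorem}

One might expect the tree exponent alone to fix the cutoff time. This is true for $p\le2$, but not in general.

\begin{theorem}[Short cycles]\label{th:cycles}
\leavevmode
\begin{enumerate}
\item[(i)] Let $d\ge3$ and $1<p\le2$. Then $\Theta_k(p)\ge\Lambda(p)$ for all $k$. Hence, uniformly in $x\in V$,
\[
t_p(x,\eps)=\frac{p-1}{\Lambda(p)}\log n+O_\Prob(\log\log n).
\]
\item[(ii)] Let $d=3$ and let $p$ be large enough. Then $\Theta_3(p)<\min\{\Lambda(p),\inf_{k\ge4}\Theta_k(p)\}$. Hence $t_p(\eps)/\log n$ does not concentrate: with probability tending to $1-e^{-4/3}$ it is $(p-1)/\Theta_3(p)+o(1)$, and otherwise it is smaller by a positive constant.
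\end{enumerate}
\end{theorem}

For $p=2$ everything is explicit. Let
\begin{equation}\label{eq:z}
z:=\begin{cases}q^{-1/2}&\text{if }d\le10,\\ \frac12\big(1-\sqrt{1-8/q}\big)&\text{if }d\ge10,\end{cases}
\qquad \lambda:=d-qz-z^{-1}.
\end{equation}
This $\lambda$ is the rate $d(1-\gamma)$ of \cite{CQS26}. Further, let
\[
(\beta,c_d):=\begin{dcases}
\Big(-\frac32,\ \frac{d}{2\sqrt\pi\,q^{3/4}(\sqrt q-1)^2(3-\sqrt q)^2}\Big)&\text{if }d\le9,\\
\Big(-\frac12,\ \frac5{2\sqrt{3\pi}}\Big)&\text{if }d=10,\\
\Big(0,\ \frac{(2-z)(1-3z)}{2(1-z)(1-2z)}\Big)&\text{if }d\ge11,
\end{dcases}
\]
and $T_n:=\lambda^{-1}(\log n+\beta\log\log n)$.

\begin{theorem}[$L^2$-profile]\label{th:L2}
Let $d\ge3$. Then $\Lambda(2)=\lambda$ and, for every $\eps>0$,
\begin{equation}\label{eq:L2-worst}
\max_{x\in V}|t_2(x,\eps)-T_n|=O_\Prob(1).
\end{equation}
Moreover, for the vertex with label $1$ and every $a\in\mathbb R$,
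\begin{equation}\label{eq:profile}
\dd_2(1,T_n+a)\longrightarrow c_d\,\lambda^{-\beta}e^{-\lambda a}\qquad\text{in $\Prob$-probability}.
\end{equation}
\end{theorem}

Either statement implies the main theorem of \cite{CQS26}. The window predicted in \cite[Remark 3.3]{CQS26} for $d>10$ is thus correct for every $d\ge3$.

\subsection{Further remarks and open problems}

\subsubsection{Comparison with the random walk}
Put $\varrho:=2\sqrt q/d$ and $g:=\frac d2(1-\varrho)$. For $p\ge2$, the random walk $\E_x[\eta_t]$ is mixed in $L^p$ by time $(\frac{p-1}{pg}+o(1))\log n$. Since $\Lambda(p)<d$ by \eqref{eq:Lambda-ub} below, the averaging process is strictly slower in \emph{every} degree once $p\ge2/(1-\varrho)$. For $p=2$, Lemma \ref{lem:heat} shows that the walk mixes at time $\frac1{2g}(\log n-\frac32\log\log n)+O(1)$. So the two mixing times differ by $O_\Prob(1)$ if $d\le9$, by $\frac14\log\log n+O_\Prob(1)$ if $d=10$, and at leading order if $d\ge11$.

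\subsubsection{Ramanujan graphs}
The upper bound in \eqref{eq:main}, together with \eqref{eq:main-lb} and \eqref{eq:window}, uses only properties (G1) and (G2) below, with any radius $R$ of order $\log n$. Consider non-bipartite Ramanujan graphs of logarithmic girth, such as those of \cite{LPS}. In view of \eqref{eq:large-k}, they satisfy $t_p(x,\eps)=\frac{p-1}{\Lambda(p)}\log n+O(\log\log n)$ for all $x$ and all $1<p<\infty$.

\subsubsection{Method}
The moments in \eqref{eq:exponents} are supermultiplicative, which gives lower bounds. The main point is a converse inequality, Proposition \ref{prop:key}, that loses only polynomial factors. It plays the role that Haagerup's inequality \cite{Ha} has for random walks; see \cite{BL} for the passage from a covering graph to its quotients in that setting. We prove it by combining a tree version of Rosenthal's inequality \cite{Ro} with estimates on non-backtracking averages. For $p\le2$ those estimates come from interpolation, as in \cite{LP}. For $p>2$ they come from the mild form of the dynamics, which we take from Sau \cite{Sau2}. The renewal equation in Section \ref{sec:L2} follows Sau's analysis on the torus \cite{Sau1}. The bound \eqref{eq:window} is a soft interpolation argument in the manner of \cite{CS}.

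\subsubsection{What remains open}
We have no closed formula for $\Lambda(p)$ when $p\ne2$, and we do not classify the pairs $(d,p)$ for which cycles matter. When $\Lambda_G(p)<\Lambda(p)$, which requires $p>2$, Theorem \ref{th:Lp} places the cutoff time from a \emph{typical} vertex between \eqref{eq:main-lb} and \eqref{eq:main} without identifying it. We expect \eqref{eq:main-lb} to be sharp there.

\section{Proof of Theorem \ref{th:Lp}}\label{sec:main}

We fix $p>1$ and drop it from the notation. Constants $C,c>0$ depend only on $d$ and $p$. In a statement involving times $s$ and $t$, we write $f\lesssim f'$ for $f\le C(1+s+t)^Cf'$.

\subsection{Notation and basic estimates}
Set $\U_\infty:=\T$. The letter $H$ stands for $G$ or for some $\U_k$, $3\le k\le\infty$. Let $|\cdot|_p$ be the $\ell^p$-norm for counting measure. Let $\Pi$ be the projection onto constants, $\bar f:=f-\Pi f$, and let $\ell^2_0$ be the range of $I-\Pi$. On infinite graphs, $\Pi=0$ and $n=\infty$. Thus $\dd_p(x,t)=n^{p-1}\E_x|\bar\eta_t|_p^p$.

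Let $A$ be the adjacency matrix. For an edge $e=xy$, let $b_e:=\delta_x-\delta_y$, with an arbitrary sign. Put $L:=dI-A=\sum_eb_eb_e^*$ and $P_t:=e^{-tL/2}$. We use the following facts about $G$, in which $R:=\lfloor\frac15\log_qn\rfloor$ and balls are induced subgraphs.
\begin{enumerate}
\item[(G1)] W.h.p., $\|A\|_{\ell^2_0}\le2\sqrt q+(\log n)^{-2}$. In fact the error is at most $n^{-2/3+o(1)}$ \cite[Theorem 1.1]{HMY}.
\item[(G2)] W.h.p., every ball of radius $R$ contains at most one cycle \cite[Lemma 2.1]{LS}.
\item[(G3)] For fixed $k$, the number of $k$-cycles is asymptotically Poisson with mean $q^k/2k$ \cite{Bo}. Its mean is at most $Cq^k$ for all $k\le2R+1$, by the first moment in the configuration model.
\end{enumerate}
From now on we assume (G1) and (G2). Let $\cK(H)$ be the set of cycle lengths of $H$, together with $\infty$. A ball with at most one cycle is isomorphic to a ball of some $\U_k$ with $k\in\cK(H)$, which we call its \emph{completion}.

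Each $\U_k$ has a $q$-to-one map $\phi$ such that $x\mapsto\{x,\phi x\}$ is a bijection from vertices to edges: move towards the cycle and then around it, or towards a fixed end of $\T$. Summing $2|f(x)f(\phi x)|\le\sqrt qf(x)^2+f(\phi x)^2/\sqrt q$ gives $\|A\|\le2\sqrt q$. Hence $L\ge2g_H$ on $\ell^2_0$, where $g_{\U_k}:=g$ and $g_G:=g-(\log n)^{-2}$.

Let $h_t(j)$ be the entry of $e^{-tL}$ between two vertices of $\T$ at distance $j$. The Plancherel formula and the standard bound on spherical functions (see, e.g., \cite[Chapter II]{FN}) give
\begin{equation}\label{eq:h}
h_t(0)\asymp\chi(t):=(1+t)^{-3/2}e^{-2gt},\qquad h_t(j)\le(1+j)q^{-j/2}h_t(0).
\end{equation}

Write $\eta_t=K_{s,t}\eta_s$ and $K_t:=K_{0,t}$. The random matrix $K_t$ is doubly stochastic, has mean $P_t$, and has the same law as its transpose, by time reversal. A \emph{trajectory} is a path that jumps only across an edge at a time when that edge rings. Its \emph{weight} is $2^{-N}$, where $N$ counts the rings of edges incident to its current position. Then $K_{s,t}(y,x)$ is the total weight of the trajectories from $x$ at time $s$ to $y$ at time $t$; cf.\ \cite[Section 2]{YZ}. Set
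\[
M_t(y,x):=\E[K_t(y,x)^p],\qquad Y_H(t):=\sup_x\E|K_t\delta_x|_p^p,\qquad Y_k:=Y_{\U_k},\qquad Z:=Y_\infty .
\]
The matrix $M_t$ is symmetric, and $M_t(x,x)\ge e^{-dt}$. By independence and $(a+b)^p\ge a^p+b^p$,
\begin{equation}\label{eq:super}
M_{t+s}\ge M_sM_t\qquad\text{entrywise}.
\end{equation}
By Fekete's lemma, the limits \eqref{eq:exponents} exist, $Z(t)\le e^{-\Lambda t}$, and $M_t(o,o)\le e^{-\Theta_kt}$ on $\U_k$. On that graph we also have
\begin{equation}\label{eq:mk}
m_k(t):=\max_{y\in\text{cycle}}M_t(y,o)\le M_{2t}(o,o)^{1/2}\le e^{-\Theta_kt}.
\end{equation}
Jensen's inequality and \eqref{eq:h} give $Z(t)\gtrsim e^{-pgt}$. Considering zero rings or one ring near $o$ gives $Z(t)\ge1-d(1-2^{1-p})t-o(t)$ as $t\to0$. Therefore
\begin{equation}\label{eq:Lambda-ub}
\Lambda\le\min\{pg,\ d(1-2^{1-p})\}.
\end{equation}

\begin{lemma}[Contraction]\label{lem:contr}
$\E|K_t\bar f|_p^p\le2^pe^{-\min\{p-1,1\}g_Ht}\,|f|_p^p$.
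\end{lemma}
\begin{proof}
A ring of $e$ lowers $|f|_2^2$ by $\frac12\la b_e,f\ra^2$. Hence $\E|K_t\bar f|_2^2\le e^{-g_Ht}|f|_2^2$, as in \cite{AL}. The map $f\mapsto K_t\bar f$ has norm at most $2$ from $\ell^1$ to $L^1$ and from $\ell^\infty$ to $L^\infty$. Apply the Riesz--Thorin theorem.
\end{proof}

With the Markov property, this proves \eqref{eq:window}. It also shows that $\Lambda$ and all the $\Theta_k$ are at least $\min\{p-1,1\}g$.

Fix $C_0$ such that $r(t):=\lceil C_0(1+t)\rceil$ satisfies $\mathrm{Prob}(\mathrm{Poi}(dt/2)>r(t))\le4^{-p}e^{-2dt}$ for all $t$. Let $K'_t$ be the part of $K_t$ coming from trajectories with more than $r(t)$ jumps. Its row sums are at most $1$, and its expected column sums are at most this Poisson tail. By Jensen's inequality,
\begin{equation}\label{eq:trunc}
\E|K_t'f|_p^p\le4^{-p}e^{-2dt}|f|_p^p .
\end{equation}
All moments that we truncate are at least $e^{-dt}$, so discarding these trajectories changes them by a bounded factor. Let $s_0\asymp\log n$ be the largest $s$ with $r(s)+2\le R$. We call a time $s$ \emph{admissible} if $H=G$ and $s\le s_0$, or if $H$ is infinite.

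\begin{lemma}[Splitting at a ring]\label{lem:split}
Let $F$ be a finite non-empty set of edges. For $e\in F$ and $u\le t$, let the number $a_{u,e}\ge0$ depend on the clocks in $[0,u)$, and let the vector $\zeta_{u,e}\ge0$ depend on the clocks in $(u,t]$. Suppose that $0\le\xi\le\sum a_{u,e}\zeta_{u,e}$, the sum being over the rings $(u,e)\in[0,t]\times F$, and that $|\xi|_p^p\le B$. Then
\[
\E|\xi|_p^p\le\big(8|F|(1+t)^2\big)^p\sup_{u,e}\E[a_{u,e}^p]\,\E|\zeta_{u,e}|_p^p+Be^{-(1+t)^2}.
\]
\end{lemma}
\begin{proof}
There are more than $m:=8|F|(1+t)^2$ rings with probability at most $e^{-m}$. Otherwise $|\xi|_p^p\le m^{p-1}\sum a_{u,e}^p|\zeta_{u,e}|_p^p$. Take expectations using the Mecke formula.
\end{proof}

\subsection{Sharp bounds on the infinite graphs}

\begin{lemma}\label{lem:local}
For admissible $t$, and for $3\le k<\infty$,
\begin{gather}
\inf_{x\in H}\E|K_t\delta_x|_p^p\gtrsim Z(t),\label{eq:row}\\
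Y_k(t)\lesssim\sup_{u\le t}m_k(u)Z(t-u).\label{eq:first-last}
\end{gather}
\end{lemma}
\begin{proof}
On $\T$, let $o_i:=\phi^io$. The \emph{half-tree} of a vertex $x$ is the set of $y$ with $\phi^jy=x$ for some $j\ge0$. Define $Z^\circ(t)$ like $Z(t)$, keeping only the trajectories that stay in the half-tree of their starting point. As in \eqref{eq:super}, $Z^\circ(t+s)\ge Z^\circ(t)Z^\circ(s)$.

Classify the trajectories from $o$ with at most $r(t)$ jumps by the largest $i$ such that $o_i$ is visited. For $i\ge1$, split them at their first jump from $o_{i-1}$ to $o_i$. The first piece, reversed in time, stays in the half-tree of $o_{i-1}$. The second stays in the half-tree of $o_i$. Lemma \ref{lem:split} gives
\[
Z(t)\lesssim\sup_{u\le t}Z^\circ(u)Z^\circ(t-u)\le Z^\circ(t).
\]
Now let $x\in H$. If $x$ is not on a cycle of its ball of radius $r(t)+2$, then that ball contains a half-tree rooted at $x$, and \eqref{eq:row} follows from \eqref{eq:trunc}. Otherwise $x$ has a neighbour $y$ off the cycle, and $M_1(y,x)\ge c$. For $t\ge1$, use \eqref{eq:super}, the half-tree of $y$, and $Z(t-1)\ge Z(t)$. For $t\le1$ the claim is trivial.

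For \eqref{eq:first-last}, first start from $o\in\U_k$ and allow at most $r=r(t)$ jumps. The trajectories ending on the cycle contribute at most $(2r+1)m_k(t)$. Split the others at their last exit from the cycle, which uses one of at most $d(2r+1)$ edges. The second piece stays in a subgraph of a tree, so its $p$-th moment is at most $Z(t-u)$. Lemma \ref{lem:split} gives the required bound for $\E|K_t\delta_o|_p^p$.

From a vertex off the cycle, the trajectories avoiding the cycle contribute at most $Z(t)$. Splitting the others at their first entrance gives a contribution $\lesssim\sup_uZ(u)\,\E|K_{t-u}\delta_o|_p^p$. We conclude using $m_k(0)=1$ and $Z(u)Z(u')\le Z(u+u')$.
\end{proof}

Put $Y_H^*(t):=\sup_{u\le t}e^{-pg_H(t-u)}Y_H(u)$. From \eqref{eq:super}, \eqref{eq:row} and $Z(t)\gtrsim e^{-pgt}$, we get, for $3\le k\le\infty$ and $u\le t$,
\begin{equation}\label{eq:star}
Y_k(u)Z(t-u)\lesssim Y_k(t),\qquad Y^*_{\U_k}(t)\lesssim Y_k(t).
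\end{equation}
The next estimate is the core of the paper. It is proved in Section \ref{sec:key}.

\begin{proposition}[Submultiplicativity]\label{prop:key}
For all $t\ge0$ and all admissible $s$,
\[
Y_H(t+s)\lesssim Y_H^*(t)\sup_{k\in\cK(H)}Y_k(s)+n^{1-p}.
\]
\end{proposition}

Granting it, we determine the moments on $\U_k$ up to polynomial factors. Let $\Lambda_k:=\min\{\Lambda,\Theta_k\}$ and $\Lambda_\infty:=\Lambda$.

\begin{proposition}\label{prop:sharp}
Uniformly in $3\le k\le\infty$, we have $e^{-\Lambda_kt}\lesssim Y_k(t)\lesssim e^{-\Lambda_kt}$. Moreover,
\begin{equation}\label{eq:large-k}
\Lambda_k\ge\Lambda-C\,\frac{\log k}k .
\end{equation}
If $\Theta_k<\Lambda$, there is $C_k$ such that $M_t(o,o)\ge(2+t)^{-C_k}e^{-\Theta_kt}$ on $\U_k$.
\end{proposition}
\begin{proof}
The upper bound on $Y_k$ follows from \eqref{eq:mk} and \eqref{eq:first-last}. Since $Y_k(t)\gtrsim\max\{Z(t),M_t(o,o)\}$, we also get $t^{-1}\log Y_k(t)\to-\Lambda_k$. By Proposition \ref{prop:key} and \eqref{eq:star},
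\[
Y_k(2t)\le(C(1+t))^CY_k(t)^2.
\]
Thus $a(t):=(2C(1+t))^CY_k(t)$ satisfies $a(2t)\le a(t)^2$. It follows that $a(t)\ge a(2^mt)^{2^{-m}}\to e^{-\Lambda_kt}$ as $m\to\infty$, which is the lower bound.

For large $k$, take $t\asymp k$ so small that all balls of radius $r(t)+2$ in $\U_k$ are trees. Then $e^{-\Lambda_kt}\lesssim Y_k(t)\le Ce^{-\Lambda t}$ by \eqref{eq:trunc}. This gives \eqref{eq:large-k}.

Finally, let $\Theta_k<\Lambda$. By the lower bound and \eqref{eq:first-last}, some $u\le t$ satisfies $m_k(u)e^{-\Lambda(t-u)}\gtrsim e^{-\Theta_kt}$. By \eqref{eq:mk}, this forces $t-u\le C_k\log(2+t)$. The last claim follows from $M_{2t}(o,o)\ge e^{-2d(t-u)}m_k(u)^2$.
\end{proof}

\subsection{Lower bound}
Let $t\le C\log n$, and write $t=ms$ with $s\le s_0$ and $m$ a bounded integer. By \eqref{eq:super}, \eqref{eq:row} and Proposition \ref{prop:sharp}, every $x\in V$ satisfies
\[
\E|K_t\delta_x|_p^p\ge\Big(\min_y\E|K_s\delta_y|_p^p\Big)^m\ge(\log n)^{-C}e^{-\Lambda t}.
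\]
Since $\dd_p(x,t)^{1/p}\ge(n^{p-1}\E|K_t\delta_x|_p^p)^{1/p}-1$, this proves \eqref{eq:main-lb}.

Next, fix $k$ with $\Theta_k<\Lambda$, and let $x$ lie on a $k$-cycle of $G$. The completion of the ball of radius $R$ around $x$ is $\U_k$. By \eqref{eq:super}, \eqref{eq:trunc} and Proposition \ref{prop:sharp},
\[
M_t(x,x)\ge M_s(x,x)^m\ge(\log n)^{-C_k}e^{-\Theta_kt}.
\]
Hence $t_p(x,\eps)\ge\frac{p-1}{\Theta_k}\log n-C_k\log\log n$, after enlarging $C_k$.

It remains to check that, when $\Lambda_G<\Lambda$, the length $k$ achieving $\Lambda_G$ is tight. This is clear if $\{k:\Theta_k<\Lambda\}$ is finite. Otherwise, given $\delta>0$, use (G3) to pick $k_1$ in this set such that $G$ has a $k_1$-cycle with probability at least $1-\delta$ for large $n$. By \eqref{eq:large-k}, only finitely many $k$ satisfy $\Theta_k\le\Theta_{k_1}$. This proves the lower bound in \eqref{eq:main}.

\subsection{Upper bound}
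We claim that for each integer $m\ge1$ there is $C_m$ such that
\begin{equation}\label{eq:YG}
Y_G(t)\le(\log n)^{C_m}\big(e^{-\Lambda_Gt}+n^{1-p}\big),\qquad t\le ms_0 .
\end{equation}
By Proposition \ref{prop:sharp}, $\sup_{k\in\cK(G)}Y_k(s)\lesssim e^{-\Lambda_Gs}$. So the case $m=1$ is Proposition \ref{prop:key} with $t=0$. By \eqref{eq:Lambda-ub}, $pg_G\ge\Lambda_G-p(\log n)^{-2}$. Hence \eqref{eq:YG} implies the same bound for $Y_G^*$, up to a factor $2$. Proposition \ref{prop:key} with $s=s_0$ then gives \eqref{eq:YG} for $m+1$.

Since $\Lambda_G\ge c$, a bounded $m$ covers the time $t=\frac{p-1}{\Lambda_G}\log n$. At that time, $\dd_p(x,t)\le2^pn^{p-1}Y_G(t)\le(\log n)^C$ for all $x$. By Lemma \ref{lem:contr}, an additional time $C\log\log n$ brings this below $\eps$. This completes the proof of Theorem \ref{th:Lp}. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

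The symmetries of the tree will let us replace $\eta_t$ by its averages over sets of descendants. We then show that such averages gain exactly the factor that the kernel loses on those sets. The relevant exponent is
\[
\alpha:=\min\{p-1,\ p/2\}.
\]

\subsection{A moment inequality on trees}
Consider the rooted $q$-ary tree of depth $\ell$. For a vertex $w$, let $D_w$ be the set of leaves descending from $w$. For functions $a,f$ on the leaves, write $a(D_w):=\sum_{y\in D_w}a(y)$, and let $f_w$ be the average of $f$ over $D_w$.

\begin{lemma}\label{lem:ros}
Let $f\ge0$ be deterministic. Let $a\ge0$ be random, with a law invariant under the automorphisms of the tree. Then
\[
\E\Big[\Big(\sum_ya(y)f(y)\Big)^p\Big]\le(q\ell+1)^{p^2}\sum_w\E[a(D_w)^p]\,f_w^p .
\]
\end{lemma}
\begin{proof}
By conditioning, it suffices to treat $a\circ\sigma$, where $a$ is fixed and $\sigma$ is a uniform automorphism. Let $X_w:=\sum_{y\in D_w}a(\sigma y)f(y)$, and let $X$ be its value at the root. Given the action of $\sigma$ on the first $i$ levels, the variables $X_w$ at level $i$ are independent, with means $\mu_w:=a(D_{\sigma w})f_w$.

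For each leaf $y$, the total $X$ is $X_y$ plus the terms $X_{w'}$, where $w'$ ranges over the siblings of $y$ and of its ancestors. There are at most $q\ell+1$ terms in all. Inserting this in $X^p=\sum_yX_yX^{p-1}$ gives
\[
X^p\le(q\ell+1)^{p-1}\Big(\sum_yX_y^p+\sum_{w\ne w'\text{ siblings}}X_wX_{w'}^{p-1}\Big).
\]
For leaves, $X_y=\mu_y$. For siblings, $\E[X_wX_{w'}^{p-1}]=\E[\mu_wX_{w'}^{p-1}]$. On each level, $\sum_wX_w^p\le X^p$. H\"older's inequality therefore yields
\[
\E[X^p]\le(q\ell+1)^p\Big(\sum_w\E[\mu_w^p]\Big)^{1/p}\,\E[X^p]^{1-1/p},
\]
and the claim follows.
\end{proof}

\subsection{Non-backtracking averages}
Let $\tilde N_e$ be the compensated clock of the edge $e$. The dynamics has the mild form
\begin{equation}\label{eq:mild}
\eta_t=P_t\eta_0-\frac12\sum_e\int_0^tP_{t-u}b_e\,\la b_e,\eta_{u-}\ra\,{\rm d}\tilde N_e(u).
\end{equation}
For $p\ge2$, it shows that an $\ell^2$ operator bound controls the action on $\bar\eta_t$ in $\ell^p$.

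\begin{lemma}\label{lem:noise}
Let $p\ge2$, let $\mathcal I$ be countable, and let $W:\ell^2_0\to\ell^2(\mathcal I)$ have norm at most $\omega$. Then $\E_x|W\bar\eta_t|_p^p\lesssim\omega^p\,Y_H^*(t)$.
\end{lemma}
\begin{proof}
The deterministic term satisfies $|WP_t\bar\delta_x|_p\le|WP_t\bar\delta_x|_2\le\omega e^{-g_Ht}$. For the stochastic term, use Kunita's inequality \cite[Theorem 4.4.23]{Ap}: for predictable $\varphi_e$,
\[
\E\Big|\sum_e\int_0^t\varphi_e\,{\rm d}\tilde N_e\Big|^p\le C\,\E\Big(\int_0^t\sum_e\varphi_e^2\,{\rm d}u\Big)^{p/2}+C\,\E\int_0^t\sum_e|\varphi_e|^p\,{\rm d}u .
\]
The matrix $S_u(i,e):=(WP_{t-u}b_e)(i)$ has $\ell^2$ operator norm at most $\omega_u:=\sqrt{2d}\,\omega e^{-g_H(t-u)}$. So each of its rows and columns has $\ell^2$-norm at most $\omega_u$. With $\nabla_e:=\la b_e,\eta_u\ra$, Jensen's inequality gives
\[
\sum_i\Big(\sum_eS_u(i,e)^2\nabla_e^2\Big)^{p/2}\le\omega_u^{p-2}\sum_{i,e}S_u(i,e)^2|\nabla_e|^p\le C\omega_u^p|\eta_u|_p^p .
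\]
The left-hand side also dominates $\sum_{i,e}|S_u(i,e)\nabla_e|^p$. Apply Kunita's inequality to each coordinate $i$, use H\"older's inequality in time, and sum over $i$.
\end{proof}

For an oriented edge $\vec e$, let $W_jf(\vec e)$ be the average of $f$ over the endpoints of the $q^j$ non-backtracking paths of length $j+1$ that begin with $\vec e$.

\begin{lemma}\label{lem:nb}
For all $p>1$, admissible $s$ and $j\le r(s)$, we have $\E_x|W_j\bar\eta_t|_p^p\lesssim q^{-\alpha j}\,Y_H^*(t)$.
\end{lemma}
\begin{proof}
Let $A_j(x,y)$ count the non-backtracking paths of length $j$ from $x$ to $y$. For $j\ge1$ one has $A_j=q^{j/2}(U_j-q^{-1}U_{j-2})(A/2\sqrt q)$, where $U_j$ are the Chebyshev polynomials of the second kind and $U_{-1}=0$. Recall that $|U_j|\le(j+1)e^{j\sqrt{2\delta}}$ on $[-1-\delta,1+\delta]$. Thus
\begin{equation}\label{eq:Aj}
\|A_j\|_{\ell^2_0}\le C(1+j)q^{j/2}e^{Cj/\log n}\qquad\text{for all }j.
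\end{equation}
Iterating the identity $q^jW_jf(v,w)=A_jf(w)-q^{j-1}W_{j-1}f(w,v)$ shows that $W_j$ has norm at most $C(1+j)q^{-j/2}$ on $\ell^2_0$, for $j\le r(s)$. For $p\ge2$ we conclude by Lemma \ref{lem:noise}. For $p\le2$, note that $W_j(I-\Pi)$ has norm at most $2d$ on $\ell^1$. By the Riesz--Thorin theorem, $|W_j\bar f|_p^p\lesssim q^{-(p-1)j}|f|_p^p$.
\end{proof}

We need one matching bound on $\T$. If $D$ is any set of $q^j$ vertices, then
\begin{equation}\label{eq:set}
\E_o^\T\big[\la\mathbf 1_D,\eta_t\ra^p\big]\lesssim q^{\alpha j}Z(t).
\end{equation}
For $p\le2$ this is H\"older's inequality. For $p\ge2$ it follows from \eqref{eq:star} and Lemma \ref{lem:noise}, applied to $W=\la\mathbf 1_D,\cdot\ra$ with $\omega=q^{j/2}$.

\subsection{Conclusion of the proof}
Let $r:=r(s)$ and $\bar Y(s):=\sup_{k\in\cK(H)}Y_k(s)$. Let $\hat K$ be the part of $K_{t,t+s}$ coming from trajectories with at most $r$ jumps. It is independent of $f:=\eta_t$. By \eqref{eq:trunc}, it suffices to bound $\E|\hat Kf|_p^p$. We shift time so that $\hat K$ acts on $[0,s]$.

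\smallskip\noindent\emph{Step 1: reduction to averages.}
Fix $x$ and consider the ball $B_{r+1}(x)$. Define its \emph{core} to be $\{x\}$ if the ball is a tree. Otherwise, the core is the cycle together with the geodesic from $x$ to it. The core has $O(r)$ vertices, and the rest of the ball consists of $O(r)$ complete $q$-ary trees hanging from it.

The row $\hat K(x,\cdot)$ is supported in $B_r(x)$ and depends only on the clocks in $B_{r+1}(x)$. Its law is therefore invariant under the automorphisms of each hanging tree. Let $\cF_x$ be the set of pairs $(\vec e,j)$ such that $\vec e=(v,w)$ points away from the core, $w$ lies in a hanging tree, and $\mathrm{dist}(x,w)+j\le r$. For such a pair, let $D_j(\vec e)$ be the set of the $q^j$ descendants of $w$ at distance $j$ from $w$.

Apply Lemma \ref{lem:ros} to each of the $O(r^2)$ levels of the hanging trees. Conditionally on $f$, we obtain
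\begin{equation}\label{eq:test}
\E[(\hat Kf)(x)^p]\lesssim\sum_y\E[\hat K(x,y)^p]f(y)^p+\sum_{(\vec e,j)\in\cF_x}\E\big[\hat K(x,D_j(\vec e))^p\big]\,W_jf(\vec e)^p,
\end{equation}
where the first sum accounts for the core. Summed over $x$, that term is at most $\bar Y(s)|f|_p^p$, by comparison with the completions.

In the second term, use $(W_jf)^p\le2^p(|W_j\bar f|^p+n^{-p})$. Every vertex lies in at most $r+1$ of the sets $D_j(\vec e)$ with $(\vec e,j)\in\cF_x$, and $\hat K$ is substochastic. So the part involving $n^{-p}$ contributes $\lesssim n^{1-p}$ after summing over $x$.

\smallskip\noindent\emph{Step 2: the coefficients.}
We claim that, for each $\vec e=(v,w)$ and $j\le r$,
\begin{equation}\label{eq:coef}
\sum_{x:\,(\vec e,j)\in\cF_x}\E\big[\hat K(x,D_j(\vec e))^p\big]\lesssim q^{\alpha j}\,\bar Y(s).
\end{equation}
Let $\xi$ be the vector $\hat K\mathbf 1_{D_j(\vec e)}$ restricted to these $x$, so that $|\xi|_p^p\le q^r$. For each such $x$, the ball $B_{r+1}(x)$ contains a complete $q$-ary tree below $\vec e$. Let $\mathcal T$ be the deepest of these trees.

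A trajectory counted in $\xi(x)$ stays in $B_r(x)$. Hence it must jump from $w$ to $v$, and it remains among the non-leaf vertices of $\mathcal T$ until it first does so. Split it at that jump, say at time $u$. Let $a_u$ be the total weight of the trajectories from $D_j(\vec e)$ to $w$ during $[0,u)$ that stay among those vertices. Embedding $\mathcal T$ in $\T$ and reversing time, \eqref{eq:set} gives $\E[a_u^p]\lesssim q^{\alpha j}Z(u)$. The second piece starts from $v$ and has at most $r$ jumps, so its $p$-th moment is at most $\bar Y(s-u)$. By Lemma \ref{lem:split},
\[
\E|\xi|_p^p\lesssim q^{\alpha j}\sup_{u\le s}Z(u)\bar Y(s-u)+q^re^{-(1+s)^2}.
\]
The last term is at most $Ce^{-ds}\le C\bar Y(s)$. So \eqref{eq:coef} follows from \eqref{eq:star}.

\smallskip
Summing \eqref{eq:test} over $x$ and then averaging over $f=\eta_t$, we find
\[
\E|\hat K\eta_t|_p^p\lesssim\bar Y(s)\Big(Y_H(t)+\sum_{j\le r}q^{\alpha j}\,\E|W_j\bar\eta_t|_p^p\Big)+n^{1-p}.
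\]
By Lemma \ref{lem:nb}, the bracket is $\lesssim Y_H^*(t)$. \qed

\section{Proof of Theorem \ref{th:cycles}}

Let $J_e:=I-\frac12b_eb_e^*$ be the projection that averages along $e$. For an integer $m\ge1$, we have $\E[K_t^{\otimes m}]=e^{-t\mathcal H_m}$, where $\mathcal H_m:=\sum_e(I-J_e^{\otimes m})$ is a bounded self-adjoint operator on $\ell^2(V^m)$. In both parts, we only need to prove the inequality between exponents. The rest follows from Theorem \ref{th:Lp} and (G3).

\subsection{The case $p\le2$}
We show that on $\U_k$
\begin{equation}\label{eq:H2}
\mathcal H_2\ge\min\{2g,\ d/2\}.
\end{equation}
Define $a_0=a_0'=0$ and
\[
1-a_1=\frac{1+\sqrt q}2,\qquad1-a_2=\frac{1+\sqrt q}{4-2\varrho},\qquad1-a_i'=\frac{1-a_i}{\sqrt q}\quad(i=1,2).
\]
Then $1-a_1-a_1'=1/\varrho$. Let $n_x$ be the function on $V^2$ that counts the coordinates equal to $x$. For $e=\{x,\phi x\}$, we claim the operator inequality
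\begin{equation}\label{eq:edge}
I-J_e^{\otimes2}\ge a_{n_x}+a'_{n_{\phi x}} .
\end{equation}
Both sides are block diagonal, with blocks of size $N=1,2,4$ according to whether zero, one or two coordinates lie in $e$. On blocks of size $1$, both sides vanish. On the others, $J_e^{\otimes2}$ is the projection onto constants. By Cauchy--Schwarz, this projection is at most a positive diagonal matrix $\mathrm{diag}(h_i)$ as soon as $\sum_i1/h_i\le N$. So \eqref{eq:edge} follows from
\[
\frac1{1-a_1}+\frac1{1-a_1'}=2,\qquad\frac1{1-a_2}+\frac2{1-a_1-a_1'}+\frac1{1-a_2'}=4 .
\]
Now sum \eqref{eq:edge} over $x$, recalling that $\phi$ is $q$-to-one. Since
\[
a_1+qa_1'=g,\qquad a_2+qa_2'=\frac{3g}{2-\varrho},
\]
we get $\mathcal H_2\ge\min\{2g,\,3g/(2-\varrho)\}$. The second entry is at least $2g$ if $\varrho\ge\frac12$, and at least $d/2$ if $\varrho\le\frac12$. This proves \eqref{eq:H2}.

For $p\le2$, Jensen's inequality gives $\E[K_t(o,o)^p]\le\la\delta_o^{\otimes2},e^{-t\mathcal H_2}\delta_o^{\otimes2}\ra^{p/2}$. Hence $\Theta_k(p)\ge\min\{pg,\,pd/4\}$. On $[1,2]$, the function $1-2^{1-p}-p/4$ is increasing, and it vanishes at $p=2$. So \eqref{eq:Lambda-ub} gives $\Theta_k(p)\ge\Lambda(p)$. \qed

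\subsection{Cubic graphs and large $p$}
Let $d=3$ and $m:=\lceil p\rceil$. On $\U_3$, let $f$ be $3^{-1/2}$ times the indicator of the triangle. Then $\la f,J_ef\ra=5/6$ for the three edges leaving the triangle, and $\la f,J_ef\ra=1$ for all other edges. Using $0\le\la f,K_tf\ra\le1$ and Jensen's inequality for the spectral measure of $\mathcal H_m$,
\[
3^pm_3(t)\ge\E[\la f,K_tf\ra^p]\ge\la f^{\otimes m},e^{-t\mathcal H_m}f^{\otimes m}\ra\ge e^{-3(1-(5/6)^m)t}.
\]
By \eqref{eq:mk}, $\Theta_3(p)\le3(1-(5/6)^{p+1})$. It now suffices to show that, for large $p$,
\begin{equation}\label{eq:no-triangle}
\Lambda_k\ge3\big(1-(3/4)^p\big)\qquad\text{for all }4\le k\le\infty .
\end{equation}
For a finitely supported $f\ge0$ on $\U_k$ with $|f|_2=1$, set $x_e:=\frac12\la b_e,f\ra^2$ and
\[
\mathcal E(f):=\sum_e\big(1-(1-x_e)^{p/2}\big)\ge\sum_e\big(1-e^{-px_e/2}\big).
\]
We have $\frac{\rm d}{{\rm d}t}\E|\eta_t|_2^p=-\E[|\eta_t|_2^p\,\mathcal E(\eta_t/|\eta_t|_2)]$ and $|\eta_t|_p\le|\eta_t|_2$. So \eqref{eq:no-triangle} follows if $\mathcal E(f)\ge3(1-(3/4)^p)$ for all such $f$.

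We may assume $\mathcal E(f)<3$. Let $F:=\{e:x_e\ge4/p\}$. Each edge of $F$ contributes more than $3/4$, so $|F|\le3$. Each other edge contributes at least $px_e/5$, so $\sum_{e\notin F}x_e\le15/p$.

A finite non-empty set $S$ has edge boundary $|\partial S|\ge|S|+2$, unless it contains the cycle. In that case $|\partial S|\ge|S|\ge4$. Either way, $|\partial S\setminus F|\ge(|S|-1)/3$. Integrating over the level sets of $f^2$ and using Cauchy--Schwarz,
\[
\tfrac13\big(1-\max f^2\big)\le\sum_{e\notin F}|\la b_e,f^2\ra|\le\sqrt{180/p}.
\]
For large $p$, the three edges at the maximum of $f$ therefore have $x_e\ge7/16$. They alone contribute at least $3(1-(3/4)^p)$ to $\mathcal E(f)$. \qed

\section{Proof of Theorem \ref{th:L2}}\label{sec:L2}

In this section $p=2$, and all times are at most $T:=\lambda^{-1}\log n+\log\log n$, except on infinite graphs. We write $D_x(t):=\E_x|\bar\eta_t|_2^2=\dd_2(x,t)/n$ and $Q_t:=e^{-tL}-\Pi$. The symbol $*$ denotes convolution in time.

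\subsection{The infinite tree}
We recall two facts from \cite[Section 2.1 and Proposition 2.4]{CQS26}. First, $Z(t)$ is the return probability to $0$ of the birth-and-death chain on $\{0,1,\dots\}$ with rate $d/2$ from $0$ to $1$, rate $1/2$ from $1$ to $0$, and otherwise rate $q$ upwards and rate $1$ downwards. Second, on any $d$-regular graph,
\begin{equation}\label{eq:CQS}
D_x(t)\ge Z(t)-1/n .
\end{equation}
Indeed, $\E_x|\eta_t|_2^2$ is the probability that two walks driven by the same clocks are together at time $t$. Their distance is this chain on $\T$, and is stochastically dominated by it on $G$. The order of magnitude in the next lemma was found in \cite{CQS26}. We compute the constant.

\begin{lemma}\label{lem:tree}
As $t\to\infty$, $Z(t)\sim c_d\,t^\beta e^{-\lambda t}$. In particular, $\Lambda(2)=\lambda\le2g$.
\end{lemma}
\begin{proof}
By reversibility, $Z(t)=\int e^{-ty}\nu({\rm d}y)$ for a probability measure $\nu$. Write $\theta=d-q\zeta-\zeta^{-1}$ with $|\zeta|<q^{-1/2}$. For $\theta<0$, the passage times from $2$ to $1$ and from $1$ to $0$ have transforms $\E[e^{\theta\tau};\tau<\infty]$ equal to $\zeta$ and $\zeta/(2-\zeta)$, respectively. Hence, by analytic continuation,
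\[
\int\frac{\nu({\rm d}y)}{y-\theta}=\Big(d\,\frac{1-\zeta}{2-\zeta}-\theta\Big)^{-1}=\frac{\zeta(2-\zeta)}{(1-\zeta)(q\zeta^2-q\zeta+2)} .
\]
The right-hand side has a pole in $|\zeta|<q^{-1/2}$ only if $d\ge11$. It is at $\zeta=z$, and gives $\nu$ an atom of mass $c_d$ at $\lambda<2g$. Stieltjes inversion along $\zeta=q^{-1/2}e^{i\vartheta}$ yields
\[
Z(t)=\mathbf 1_{\{d\ge11\}}\,c_de^{-\lambda t}+\frac{2d}\pi\int_0^\pi\frac{e^{-t(d-2\sqrt q\cos\vartheta)}\sin^2\vartheta\,{\rm d}\vartheta}{(d-2\sqrt q\cos\vartheta)\,[(3\cos\vartheta-\sqrt q)^2+\sin^2\vartheta]} .
\]
For $d\ge11$ the atom dominates. For $d\le10$, apply Laplace's method at $\vartheta=0$. The square bracket tends to $(3-\sqrt q)^2$ if $d\le9$, and is equivalent to $\vartheta^2$ if $d=10$.
\end{proof}

By Theorem \ref{th:cycles}(i) and \eqref{eq:YG}, we now have the a priori bound
\begin{equation}\label{eq:apriori}
D_x(t)\le Y_G(t)\le(\log n)^Ce^{-\lambda t},\qquad t\le T.
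\end{equation}

\subsection{A renewal equation}
Set
\[
\kappa_e(t):=\la b_e,Q_tb_e\ra,\qquad u_t(e):=\E_x\big[\la b_e,\eta_t\ra^2\big],\qquad\Gamma_t(e,f):=\tfrac14\la b_e,P_tb_f\ra^2,
\]
and $u^0_t(e):=\la b_e,P_t\delta_x\ra^2$. The It\^o isometry applied to \eqref{eq:mild} gives
\begin{equation}\label{eq:renewal}
D_x(t)=Q_t(x,x)+\frac14\sum_e\big(\kappa_e*u(e)\big)(t),\qquad u=u^0+\Gamma*u .
\end{equation}
The matrix $\Gamma_t$ is symmetric, with row sums $\gamma_e(t):=-\kappa_e'(t)/4\le\frac d2\kappa_e(t)$. Also,
\[
\sum_eu_t(e)=-2D_x'(t)\le2dD_x(t),\qquad\sum_eu^0_t(e)\le2dQ_t(x,x).
\]
Let $\kappa$ and $\gamma$ be the values of $\kappa_e$ and $\gamma_e$ on $\T$. Write $\kappa_e=\kappa+(\kappa_e-\kappa)$ in \eqref{eq:renewal} and integrate by parts, using $\kappa(0)=2$. This gives
\[
D_x=\tfrac12Q_\cdot(x,x)+\tfrac14D_x(0)\kappa+\gamma*D_x+\tfrac18\sum_e(\kappa_e-\kappa)*u(e).
\]
On $\T$ this reads $Z=Z_0+\gamma*Z$, with $Z_0:=\frac12h_\cdot(0)+\frac14\kappa$. Since $\gamma\le2dZ_0$, we have $\sum_{m\ge1}\gamma^{*m}\le2dZ$. Subtracting the two equations, we obtain
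\begin{equation}\label{eq:diff}
|D_x-Z|\le|\mathcal R_x|+2d\,Z*|\mathcal R_x|,
\end{equation}
where
\[
\mathcal R_x:=\tfrac12\big(Q_\cdot(x,x)-h_\cdot(0)\big)-\frac\kappa{4n}+\tfrac18\sum_e(\kappa_e-\kappa)*u(e).
\]

For each edge $e$, let $H_e$ be the completion of the ball of radius $R$ around one of its endpoints. Set $w_e:=(k+2i)q^{-(k+2i)/2}$ if $H_e=\U_k$ with $k<\infty$ and $e$ is at distance $i$ from the cycle, and $w_e:=0$ if $H_e=\T$. For a vertex, let $w_x$ be the indicator that $B_R(x)$ contains a cycle.

A non-zero weight requires $k+2i\le2R+1$, and there are at most $Ckq^i$ vertices or edges at distance $i$ from a given $k$-cycle. So (G3) and Markov's inequality give
\begin{equation}\label{eq:w}
\sum_xw_x+\sum_ew_e\le n^{3/5}\ \text{ w.h.p.},\qquad\sum_ew_e^{\,b}=O_\Prob(1)\ \text{ for each }b>2 .
\end{equation}

\begin{lemma}\label{lem:heat}
For $t\le T$, we have $\kappa_e(t)=\kappa_e^{H_e}(t)+O(n^{-c}\chi(t))$, and
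\[
|\kappa_e(t)-\kappa(t)|\le C(w_e+n^{-c})\chi(t),\qquad-n^{-c}\chi(t)\le Q_t(x,x)-h_t(0)\le C(w_x+n^{-c})\chi(t).
\]
\end{lemma}
\begin{proof}
Lifting to $\T$ shows that $e^{-tL}=\sum_jh_t(j)A_j$ on any $d$-regular graph. On $\T$, the function that gains a factor $\sqrt qe^\vartheta$ at each step towards a fixed end is an eigenfunction of $A$, with eigenvalue $2\sqrt q\cosh\vartheta$. Applying $e^{-tL}$ to it gives
\[
h_t(j)\le q^{-j/2}e^{-2gt}\exp\{-\vartheta j+2\sqrt q\,t(\cosh\vartheta-1)\}.
\]
Take $\vartheta>0$ small and fixed. By \eqref{eq:Aj}, the terms with $j\ge R$ have total norm $O(n^{-c}\chi(t))$ on $\ell^2_0$, both on $G$ and on any completion.

For $j<R$, the relevant entries of $A_j$ are the same on $G$ and on the completion. By \eqref{eq:h}, the projection $\Pi$ changes them by a total of $O(R^2q^{R/2}\chi(t)/n)$. It remains to compare $\U_k$ with $\T$. The additional non-backtracking paths between endpoints of $e$ have length at least $k+2i-1$, and there are boundedly many of each length. The same holds for closed paths at $x$. We conclude by \eqref{eq:h}.
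\end{proof}

In particular, $\kappa_e$, $\gamma_e$ and $Q_\cdot(x,x)$ are all at most $C\chi$. Let $\tilde u_t:=e^{\lambda t}u_t$. By \eqref{eq:apriori} and $\lambda\le2g$,
\begin{equation}\label{eq:R}
e^{\lambda t}|\mathcal R_x(t)|\le\frac{Cw_x}{(1+t)^{3/2}}+C\int_0^t\frac{\la w,\tilde u_s\ra}{(1+t-s)^{3/2}}\,{\rm d}s+n^{-c}.
\end{equation}

\subsection{The profile}
Let $\psi_t(e)$ be the sum of $u_t(e)$ over all starting vertices $x$. By time reversal, $\psi_t(e)=\E|K_tb_e|_2^2\le4Y_G(t)$. Average \eqref{eq:R} over $x$, and use \eqref{eq:apriori} and \eqref{eq:w}. Together with \eqref{eq:diff} and $Z(t)\le e^{-\lambda t}$, this gives, w.h.p.,
\[
\frac1n\sum_x|D_x(t)-Z(t)|\le n^{-c}e^{-\lambda t},\qquad t\le T.
\]
At $t=T_n+a$, Lemma \ref{lem:tree} gives $nZ(t)\to c_d\lambda^{-\beta}e^{-\lambda a}$. The law of $G$ is invariant under relabelling, so \eqref{eq:profile} follows from Markov's inequality.

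\subsection{All starting vertices}
By \eqref{eq:CQS} and Lemma \ref{lem:tree}, to prove \eqref{eq:L2-worst} it suffices to show that
\begin{equation}\label{eq:goal}
\max_x\sup_{t\le T}D_x(t)/Z(t)=O_\Prob(1).
\end{equation}
We first bound $\rho_e:=\int_0^Te^{\lambda t}\gamma_e(t)\,{\rm d}t$. Integration by parts and Lemma \ref{lem:heat} give
\[
\rho_e\le\frac12+\frac\lambda4\int_0^\infty e^{\lambda t}\kappa_e^{H_e}(t)\,{\rm d}t+o(1).
\]
The Green function of $\T$ is $\int_0^\infty e^{\lambda t}h_t(j)\,{\rm d}t=z^{j+1}/(1-z^2)$. Summing over non-backtracking paths, the integral in the display equals $\frac{2z}{1+z}$ times
\[
1\ \text{ on }\T,\qquad\frac{1-z^{k-1}}{1-z^k}\ \text{ on the cycle},\qquad1+\frac{z^{k+2i}(1-z)}{1-z^k}\ \text{ off the cycle}.
\]
Since $\lambda z=(1-z)(qz-1)$ and $k\ge3$, we find
\begin{equation}\label{eq:rho}
\rho_e\le\frac12+\frac{(1-z)(qz-1)}{2(1+z)}\Big(1+\frac{z^3}{1+z+z^2}\Big)+o(1)\le\begin{cases}0.96&\text{if }d\le9,\\ 1.013&\text{if }d\ge10.\end{cases}
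\end{equation}
For $d\le9$ this is a direct check, the worst case being $d=9$. For $d\ge10$ we used $(1-z)(qz-1)=1+z$ and $z\le1/3$.

\smallskip\noindent\emph{Case $d\le9$.}
Here $\lambda=2g$ and $Z\asymp\chi$. Summing the equation for $u$ over $x$ gives $\psi=(\kappa_e)_e+\Gamma*\psi$. Put $\omega(t):=(N+t)^{-3/2}$. Splitting the integral at $s=\delta(N+t)$, we get
\[
\int_0^te^{\lambda s}\gamma_e(s)\,\omega(t-s)\,{\rm d}s\le\big(0.96(1-\delta)^{-3/2}+C\delta^{-3/2}N^{-1/2}\big)\omega(t)\le0.98\,\omega(t),
\]
for $\delta$ small and then $N$ large, both fixed. Hence $B:=\sup_{e,\,t\le T}e^{\lambda t}\psi_t(e)/\omega(t)$ satisfies $B\le C+0.98B$. That is, $\psi_t(e)\le C\chi(t)$. Expanding $u$ in its Neumann series and using the symmetry of $\Gamma$, \eqref{eq:renewal} becomes
\[
D_x=Q_\cdot(x,x)+\frac14\sum_eu^0(e)*\psi(e)\le C\chi+C\chi*\chi\le C\chi .
\]
This proves \eqref{eq:goal}.

\smallskip\noindent\emph{Case $d\ge10$.}
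The row sums can now exceed one, and we use expansion instead. Let $\hat\Gamma_a:=\int_a^Te^{\lambda t}\Gamma_t\,{\rm d}t$. For adjacent edges $e\ne f$,
\[
|\la b_e,P_tb_f\ra|\ge1-\max_{e'}\la b_{e'},(I-P_t)b_{e'}\ra\ge1-(d+1)t,
\]
so that $\hat\Gamma_0(e,f)\ge\frac1{12(d+1)}$. The Laplacian of the line graph of $G$ has the eigenvalues of $L$ together with $2d$. Its gap is thus at least $2g-o(1)$. Moreover, $\frac{2g}{12(d+1)}\ge\frac1{33}$ for $d\ge10$. For $v:E\to\mathbb R$ with mean zero, \eqref{eq:rho} therefore gives
\[
\la v,\hat\Gamma_0v\ra=\sum_e\rho_ev_e^2-\sum_{\{e,f\}}\hat\Gamma_0(e,f)(v_e-v_f)^2\le0.99\,|v|_2^2 .
\]
By the Schur product theorem, $\hat\Gamma_0$ is positive semidefinite. So its compression to mean-zero vectors has norm at most $0.99$ on $\ell^2$, and bounded norm on $\ell^1$. This compression differs from $\hat\Gamma_0$ by a matrix with entries $O(1/n)$. By the Riesz--Thorin theorem, there is a fixed $b\in(1,2)$ such that
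\begin{equation}\label{eq:ell-b}
|\hat\Gamma_0v|_b\le0.995\,|v|_b+Cn^{1/b-1}|v|_1\qquad\text{for all }v .
\end{equation}

Let $v_a:=\int_a^T\tilde u_t\,{\rm d}t$, and define $v_a^0$ likewise from $u^0$. Then $|v_a^0|_b\le C(1+a)^{-1/2}$. By the Schur test, $\|\hat\Gamma_a\|_{\ell^b}\le C(1+a)^{-1/2}$. By \eqref{eq:apriori}, $|v_0|_1\le(\log n)^C$. For $\delta\in(0,1)$, the equation for $u$ gives, entrywise,
\[
v_0\le v_0^0+\hat\Gamma_0v_0,\qquad v_a\le v_a^0+\hat\Gamma_0v_{(1-\delta)a}+\hat\Gamma_{\delta a}v_0 .
\]
The first inequality and \eqref{eq:ell-b} yield $|v_0|_b\le C$. By the second, $B:=\sup_{a\le T}(1+a)^{1/2}|v_a|_b$ satisfies $B\le C\delta^{-1/2}+0.995(1-\delta)^{-1/2}B$. Taking $\delta$ small, we get $B\le C$.

The exponent $b'$ conjugate to $b$ exceeds $2$. So $\Xi:=1+(\sum_ew_e^{b'})^{1/b'}$ is $O_\Prob(1)$ by \eqref{eq:w}, and H\"older's inequality gives $\int_a^T\la w,\tilde u_t\ra\,{\rm d}t\le C\Xi(1+a)^{-1/2}$. Inserting this in \eqref{eq:R},
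\[
e^{\lambda a}|\mathcal R_x(a)|+\int_a^Te^{\lambda t}|\mathcal R_x(t)|\,{\rm d}t\le C\,\Xi\,(1+a)^{-1/2},\qquad a\le T .
\]
Finally, $e^{\lambda t}Z(t)\asymp(1+t)^\beta$ with $\beta\in\{-\frac12,0\}$. Splitting the convolution in \eqref{eq:diff} at $t/2$ gives $D_x(t)\le C\,\Xi\,Z(t)$ for all $x$ and all $t\le T$. This proves \eqref{eq:goal}, and with it Theorem \ref{th:L2}. \qed

\end{document}
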